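\documentclass{article}
\usepackage[a4paper, margin=3cm]{geometry}
\usepackage[T1]{fontenc}
\usepackage{amsthm,amsmath,amssymb}
\usepackage{enumitem}
\usepackage{hyperref}

\newcommand{\ol}[2]{\overline{#1#2}}
\newcommand{\Q}{\mathcal{Q}}
\newcommand{\Sc}{\mathcal{S}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\ddr}{\tau^{\prime\oplus}}
\newcommand{\ddl}{\tau^{\prime\ominus}}

\theoremstyle{definition}
\newtheorem{definition}{Definition}[section]
\newtheorem{lemma}[definition]{Lemma}
\newtheorem{proposition}[definition]{Proposition}
\newtheorem{theorem}[definition]{Theorem}
\newtheorem{corollary}[definition]{Corollary}
\newtheorem{remark}[definition]{Remark}
\newtheorem{notation}[definition]{Notation}
\numberwithin{equation}{section}

\title{A Short Proof of the Variance Inequality for\\ Transformed Fr\'echet Means in Hadamard Spaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

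\begin{document}
\maketitle

\begin{abstract}
A transformed Fr\'echet mean minimizes the expectation of a function of the distance to a random point. For nondecreasing, convex transformations with concave derivative, Sch\"otz proved a variance inequality for these means in Hadamard spaces by a second order analysis of distance functions along geodesics. We prove the same inequality, with the same constant and moment assumption, in a few lines. On a bounded interval, the transformation is a multiple of the square plus a nondecreasing convex function. The CAT(0) inequality handles the first summand, and convexity of the distance handles the second. No distance function is differentiated in this argument. A small variation gives a stronger bound, which also contains Sch\"otz's variance inequality for the Fr\'echet median.
\end{abstract}

\tableofcontents

\section{Introduction}

\subsection{Transformed Fr\'echet Means}

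Consider a random variable $Y$ with values in a metric space $(\Q,d)$, and write $\ol qp$ for $d(q,p)$. Given $\tau\colon[0,\infty)\to\R$ and a base point $o\in\Q$, the minimizers of the \emph{variance functional}
\begin{equation}\label{eq:functional}
q\mapsto \E\big[\tau(\ol Yq)-\tau(\ol Yo)\big]
\end{equation}
are called \emph{transformed Fr\'echet means} or \emph{$\tau$-Fr\'echet means} of $Y$. As in \cite{Sch25a}, we take $\tau$ to be nondecreasing and convex with concave derivative. The square gives the Fr\'echet mean \cite{Fre48}, and the identity gives the Fr\'echet median. The powers between them and the Huber loss \cite{Hub64} are admissible as well.

\subsection{Variance Inequalities}

A \emph{variance inequality} bounds from below the amount by which \eqref{eq:functional} exceeds its minimum at a given point. The main result of \cite{Sch25a}, Theorem~5.4 there, is such a bound in Hadamard spaces. If $\E[\tau'(\ol Yo)]<\infty$ and $m$ is a $\tau$-Fr\'echet mean, then
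\begin{equation}\label{eq:intro}
\E\big[\tau(\ol Yq)-\tau(\ol Ym)\big]\ \geq\ \frac12\,\ol qm^2\;\E\big[\ddr\big(\max(\ol Ym,\ol Yq)\big)\big]
\end{equation}
for every $q\neq m$. Here $\ddr$ is the right derivative of $\tau'$.

Our proof of \eqref{eq:intro} rests on one observation. Fix a value $y$ of $Y$. Along the geodesic from $m$ to $q$, the distance to $y$ stays in $[0,R]$, where $R=\max(\ol ym,\ol yq)$. With $c=\ddr(R)$, we have
\begin{equation}\label{eq:split}
\tau(x)=\frac c2\,x^2+\varphi(x),\qquad\text{where $\varphi$ is nondecreasing and convex on $[0,R]$.}
\end{equation}
The square contributes the right-hand side of \eqref{eq:intro}. The remainder $\varphi$ contributes a function that is convex along the geodesic, which can only help. The splitting depends on $y$, but this is harmless because $\varphi$ is eliminated before we take expectations.

\subsection{Related Work}

\subsubsection{The Original Proof}
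The proof in \cite[Sections 4 and 5.2]{Sch25a} first develops a calculus of \emph{$\mathcal G$-convex} functions, which are functions supported from below by Euclidean point-to-line distances. It shows that the distance $f$ from a point to a geodesic is of this type, and bounds $f''$ and $(\tau\circ f)''$ from below where they exist. Alexandrov's theorem and two integrations then give a Taylor-type bound \cite[Theorem~4.17]{Sch25a}. Finally, a one-sided derivative is interchanged with the expectation.

The inequality has since been used for finite-sample error bounds with independent, weighted, and dependent observations \cite{Sch25b,Sch26,RS26}. These articles refer to \cite{Sch25a} for it, and we know of no other proof in this generality.

\subsubsection{Strong Convexity}
For $\tau(x)=x^2$, inequality \eqref{eq:intro} is the classical variance inequality \cite[Proposition~4.4]{Stu03}. It follows by comparing $m$ with the points of the geodesic from $m$ to $q$ and letting these points tend to $m$; see also \cite[Proposition~3]{BS25}. We borrow this step unchanged. Subtracting a quadratic is a standard way to express strong convexity, and it is recalled in \cite[Section~4.3]{Sch25a}, although not used for the proof there. It is also standard that a nondecreasing convex function of a convex function is convex. What we add is the use of these facts on $\tau$ itself, on an interval chosen separately for each $y$.

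\subsection{Contribution}
\begin{enumerate}[label=(\Roman*)]
\item We prove \eqref{eq:intro} at full strength (Theorem~\ref{thm:main}). The only geometric input is the CAT(0) inequality. The proof needs no $\mathcal G$-convexity, no almost everywhere differentiability, and no interchange of a limit with an expectation. No result of \cite{Sch25a} is used.
\item Keeping one term that this proof discards gives a stronger inequality (Theorem~\ref{thm:refined}). It implies the variance inequality for the Fr\'echet median \cite[Theorem~6.15]{Sch25a}, see Corollary~\ref{cor:median}.
\end{enumerate}

\subsection{Outline}
Section~\ref{sec:prelim} fixes notation and checks that the expectations are finite. Section~\ref{sec:main} proves \eqref{eq:intro}. Section~\ref{sec:median}, which is not needed for that proof, treats the refinement and the median.

\section{Preliminaries}\label{sec:prelim}

\subsection{Basic Setup}

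From now on, $(\Q,d)$ is a \emph{Hadamard space}. This means that it is complete and that for any $p,q\in\Q$ some $z\in\Q$ satisfies
\[
\ol yz^2\leq\tfrac12\,\ol yp^2+\tfrac12\,\ol yq^2-\tfrac14\,\ol qp^2\qquad\text{for all }y\in\Q.
\]
We fix $o\in\Q$ and a Borel measurable random variable $Y$ in $\Q$. The right and left derivatives of a real function $f$ are written $f^\oplus$ and $f^\ominus$.

\subsection{Nondecreasing, Convex Functions with Concave Derivative}

\begin{definition}
A function $\tau\colon[0,\infty)\to\R$ belongs to $\Sc$ if it is nondecreasing and convex, and has a concave derivative $\tau'$ on $(0,\infty)$. We put $\tau'(0):=\lim_{x\searrow0}\tau'(x)$.
\end{definition}

Let $\tau\in\Sc$. Monotonicity and convexity make $\tau$ continuous at $0$, so $\tau$ is continuously differentiable on $[0,\infty)$. Its derivative is nonnegative, nondecreasing, and concave, and therefore subadditive. On $(0,\infty)$, the function $\ddr$ is finite, nonnegative, and nonincreasing. By the mean value theorem and the triangle inequality,
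\begin{equation}\label{eq:integrable}
\big|\tau(\ol Yq)-\tau(\ol Yo)\big|\ \leq\ \ol qo\;\tau'(\ol Yo+\ol qo)\ \leq\ \ol qo\,\big(\tau'(\ol Yo)+\tau'(\ol qo)\big).
\end{equation}
Hence, if $\E[\tau'(\ol Yo)]<\infty$, then $\tau(\ol Yq)-\tau(\ol Yp)$ is integrable for all $p,q\in\Q$.

\subsection{Distance Functions in Hadamard Spaces}

We use the CAT(0) inequality in the following standard form.

\begin{proposition}[{\cite[Proposition~2.3]{Stu03}}]\label{prp:cat}
Any $m,q\in\Q$ are joined by a unique constant speed geodesic $\gamma\colon[0,1]\to\Q$ with $\gamma(0)=m$ and $\gamma(1)=q$. For $y\in\Q$ and $t\in[0,1]$,
\[
\ol y{\gamma(t)}^2\leq(1-t)\,\ol ym^2+t\,\ol yq^2-t(1-t)\,\ol qm^2 .
\]
\end{proposition}

\begin{notation}\label{not:triangle}
Given $m\neq q$, the geodesic $\gamma$ from $m$ to $q$, and $y\in\Q$, abbreviate
\begin{gather*}
a:=\ol ym,\qquad b:=\ol yq,\qquad D:=\ol qm,\qquad R:=\max(a,b),\\
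r_t:=\ol y{\gamma(t)},\qquad \ell_t:=(1-t)a+tb .
\end{gather*}
\end{notation}

The triangle inequality gives $|a-b|\leq D\leq 2R$. In particular, $R>0$. Proposition~\ref{prp:cat} now reads
\begin{align}
r_t^2&\leq(1-t)a^2+tb^2-t(1-t)D^2\label{eq:cat}\\
&=\ell_t^2-t(1-t)\big(D^2-(a-b)^2\big).\label{eq:defect}
\end{align}
This contains the familiar convexity of the distance,
\begin{equation}\label{eq:convex}
r_t\leq\ell_t\leq R .
\end{equation}

\section{Transformed Fr\'echet Means in Hadamard Spaces}\label{sec:main}

\begin{theorem}[{\cite[Theorem~5.4]{Sch25a}}]\label{thm:main}
Let $\tau\in\Sc$ satisfy $\E[\tau'(\ol Yo)]<\infty$, and let $m$ be a $\tau$-Fr\'echet mean of $Y$. Then, for every $q\in\Q\setminus\{m\}$,
\[
\E\big[\tau(\ol Yq)-\tau(\ol Ym)\big]\ \geq\ \frac12\,\ol qm^2\;\E\big[\ddr\big(\max(\ol Ym,\ol Yq)\big)\big].
\]
\end{theorem}

\begin{proof}
Fix $y\in\Q$ and $t\in(0,1)$, and use Notation~\ref{not:triangle}. Put
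\[
c:=\ddr(R)\geq0,\qquad \varphi(x):=\tau(x)-\frac c2\,x^2 .
\]
Since $\tau'$ is concave, each of its chords over $[0,R]$ has slope at least $c$. So $\varphi'(x)=\tau'(x)-cx$ is nondecreasing on $[0,R]$, and it starts at $\tau'(0)\geq0$. Thus $\varphi$ is convex and nondecreasing on $[0,R]$, and \eqref{eq:convex} gives
\[
\varphi(r_t)\leq\varphi(\ell_t)\leq(1-t)\varphi(a)+t\varphi(b).
\]
Adding $c/2$ times \eqref{eq:cat} and subtracting $\tau(a)$, we get
\begin{equation}\label{eq:pointwise}
\tau(r_t)-\tau(a)\ \leq\ t\big(\tau(b)-\tau(a)\big)-\frac12\,t(1-t)\,D^2\,\ddr(R).
\end{equation}

Now set $y=Y$ and take expectations. The two differences are integrable by \eqref{eq:integrable}, and $0\leq\ddr(R)\leq\ddr(D/2)$. The left-hand side has nonnegative expectation because $m$ is a minimizer. After division by $t$,
\[
\E\big[\tau(\ol Yq)-\tau(\ol Ym)\big]\ \geq\ \frac{1-t}2\,\ol qm^2\;\E\big[\ddr\big(\max(\ol Ym,\ol Yq)\big)\big].
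\]
Let $t\searrow0$.
\end{proof}

\begin{remark}[on Theorem~\ref{thm:main}]\mbox{}
\begin{enumerate}[label=(\roman*)]
\item The statement in \cite{Sch25a} also assumes that $\tau$ is strictly increasing with $\tau(0)=0$. This normalization plays no role here.
\item The chords of $\tau'$ over $[0,R]$ even have slope at least $\ddl(R)\geq\ddr(R)$. The same proof therefore gives the inequality with $\ddl$ in place of $\ddr$.
\end{enumerate}
\end{remark}

\section{The Fr\'echet Median in Hadamard Spaces}\label{sec:median}

For $\tau(x)=x$, the right-hand side in Theorem~\ref{thm:main} vanishes. To get a useful bound, we keep the term $D^2-(a-b)^2$ that was dropped between \eqref{eq:defect} and \eqref{eq:convex}. This works for every $\tau\in\Sc$.

\subsection{A Refined Bound}

\begin{theorem}\label{thm:refined}
Under the assumptions of Theorem~\ref{thm:main}, let $q\neq m$ and write $R_Y:=\max(\ol Ym,\ol Yq)$. Then
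\[
\E\big[\tau(\ol Yq)-\tau(\ol Ym)\big]\geq\frac12\,\E\left[\ddr(R_Y)\,(\ol Yq-\ol Ym)^2+\frac{\tau'(R_Y)}{R_Y}\Big(\ol qm^2-(\ol Yq-\ol Ym)^2\Big)\right].
\]
\end{theorem}

\begin{proof}
Take $y$, $t$, $c$, and $\varphi$ as in the proof of Theorem~\ref{thm:main}, and put $w:=\tau'(R)/R$. Convexity of $\varphi$ on $[0,R]$ gives
\[
\tau(\ell_t)-\tau(a)\leq t\big(\tau(b)-\tau(a)\big)-\frac c2\,t(1-t)(a-b)^2 .
\]
As $\tau'$ is concave with $\tau'(0)\geq0$, the ratio $\tau'(x)/x$ is nonincreasing. So $\tau'(x)\geq wx$ on $[0,R]$. Integrating over $[r_t,\ell_t]$ and using \eqref{eq:defect},
\[
\tau(\ell_t)-\tau(r_t)\geq\frac w2\big(\ell_t^2-r_t^2\big)\geq\frac w2\,t(1-t)\big(D^2-(a-b)^2\big).
\]
The two displays yield \eqref{eq:pointwise} with $D^2\ddr(R)$ replaced by
\[
c\,(a-b)^2+w\big(D^2-(a-b)^2\big).
\]
This quantity is nonnegative. It is bounded uniformly in $y$, since $R\geq D/2$ and $|a-b|\leq D$. As before, set $y=Y$, take expectations, divide by $t$, and let $t\searrow0$.
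\end{proof}

\begin{remark}[on Theorem~\ref{thm:refined}]\mbox{}
\begin{enumerate}[label=(\roman*)]
\item The chord of $\tau'$ from $0$ to $R$ shows that $w\geq c$. Hence the bound is at least as strong as Theorem~\ref{thm:main}.
\item The integrand is a finite-difference version of $\tau''(f)\,(f')^2+\tau'(f)\big(1-(f')^2\big)/f$. This expression appears in the proof of \cite[Lemma~4.16]{Sch25a} as a lower bound for $(\tau\circ f)''$.
\end{enumerate}
\end{remark}

\subsection{Variance Inequality}

Let $m\neq q$. For $y\in\Q$, let $f_y(s):=\ol y{\gamma(s/D)}$, $s\in[0,D]$, be the distance from $y$ along the geodesic from $m$ to $q$, parametrized by arc length. This function is $1$-Lipschitz, and it is convex by \eqref{eq:convex} applied to subsegments. For $\eta\in[0,1]$, the \emph{bowtie complement} of \cite[Section~6.3]{Sch25a} is
\[
A(m,q,\eta):=\big\{y\in\Q \;\big|\; \max\big(f_y^\oplus(0)^2,\,f_y^\ominus(D)^2\big)\leq1-\eta^2\big\}.
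\]
It is a Borel set, since both derivatives are pointwise limits of continuous functions of $y$. The outer inequality in the next statement is \cite[Theorem~6.15]{Sch25a}.

\begin{corollary}\label{cor:median}
Let $m$ be a Fr\'echet median of $Y$, let $q\neq m$, and let $\eta\in[0,1]$. Then
\[
\E\big[\ol Yq-\ol Ym\big]\ \geq\ \frac12\,\E\left[\frac{\ol qm^2-(\ol Yq-\ol Ym)^2}{\max(\ol Ym,\ol Yq)}\right]\ \geq\ \frac12\,\eta^2\,\ol qm^2\;\E\left[\frac{\mathbf 1_{A(m,q,\eta)}(Y)}{\max(\ol Ym,\ol Yq)}\right].
\]
\end{corollary}

\begin{proof}
The first inequality is Theorem~\ref{thm:refined} for $\tau(x)=x$, where the moment assumption holds trivially. For the second, convexity gives
\[
f_y^\oplus(0)\leq\frac{b-a}{D}\leq f_y^\ominus(D).
\]
So $D^2-(a-b)^2\geq\eta^2D^2$ for $y\in A(m,q,\eta)$. For all other $y$, we use $D^2-(a-b)^2\geq0$.
\end{proof}

\end{document}
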